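\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\def\Xint#1{\mathchoice
  {\XXint\displaystyle\textstyle{#1}}
  {\XXint\textstyle\scriptstyle{#1}}
  {\XXint\scriptstyle\scriptscriptstyle{#1}}
  {\XXint\scriptscriptstyle\scriptscriptstyle{#1}}
  \!\int}
\def\XXint#1#2#3{{\setbox0=\hbox{$#1{#2#3}{\int}$ }
    \vcenter{\hbox{$#2#3$ }}\kern-.6\wd0}}
\def\dashint{\Xint-}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Uniqueness of limits at infinity]{A short proof of the uniqueness of limits at infinity for homogeneous Sobolev functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Koskela and Nguyen proved that, on a doubling metric measure space with a $p$-Poincar\'e inequality and an annular chain property, a homogeneous Sobolev function has one and the same limit along $p$-almost every infinite curve. We give a direct proof that uses a single explicit test function. The proof also shows that the chain property is not needed when $p>1$.
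\end{abstract}

\maketitle

\section{Introduction}

Let $(X,d,\mu)$ be a metric measure space and let $1\le p<\infty$. The family $\Gamma^\infty$ of \emph{infinite curves} consists of the locally rectifiable curves $\gamma:[0,\infty)\to X$ with unbounded image. The space $\dot N^{1,p}(X)$ consists of the functions that are integrable on balls and have an upper gradient in $L^p(X)$. The remaining terminology is recalled in Section \ref{sec2}.

The purpose of this note is to give a simple proof of the following result.

\begin{theorem}\label{main}
Let $1\le p<\infty$, and let $\mu$ be doubling and support a $p$-Poincar\'e inequality. If $p=1$, assume in addition that $X$ has the annular chain property. Then for every $u\in\dot N^{1,p}(X)$ there is $c\in\mathbb R$ such that
\[
\lim_{t\to\infty}u(\gamma(t))=c\qquad\text{for $p$-a.e. }\gamma\in\Gamma^\infty .
\]
\end{theorem}

With the chain property assumed for all $p$, this is the main theorem of Koskela and Nguyen \cite[Theorem 1.1]{KN}. For $p=1$ we take the chain property in the form in which their proof uses it, see Definition \ref{chain}. The wording of their definition allows a weaker reading, under which the case $p=1$ is false. This is explained in Section \ref{sec4}.

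The existence of the limits is immediate, and the issue is their uniqueness. The proof in \cite{KN} is by contradiction. It extracts two curve families of positive modulus on whose tails the values of $u$ are uniformly separated, and bounds from below the measure of their traces on each annulus. It then bounds one of these measures from above, distinguishing three cases and using a stopping time argument, the $5B$-covering lemma and a chain of balls. Lahti and Nguyen \cite{LN} use the same argument for functions of bounded variation, and Kline, Koskela and Nguyen \cite{KKN} build on the theorem to obtain limits outside thin sets. For weighted Euclidean spaces see \cite{EKN}, and for Haj\l asz--Sobolev functions see \cite{AV}.

We replace this argument by one test function. Fix $O\in X$, put $A_j:=B(O,2^j)\setminus B(O,2^{j-1})$, and let
\begin{equation}\label{rho}
\rho:=\sum_{j=1}^\infty\frac{|u-a_j|}{j\,2^j}\,\chi_{A_j},
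\end{equation}
where $a_j$ is the mean of $u$ over a suitable ball of radius comparable to $2^j$. Because $\sum 1/j=\infty$, any two curves along which $\rho$ is integrable come close to the same values $a_j$ along a common sequence of annuli, so their limits agree. It remains to see that $\rho\in L^p(X)$. For $p>1$ we have $\sum 1/j^p<\infty$, so it is enough to bound each annulus by the \emph{total} energy of $u$, and no chain is needed. For $p=1$ the Poincar\'e inequality already has the right exponent, and one only adds it up along a chain.

The tools are classical. The use of an $L^p$-function to discard a curve family goes back to Fuglede \cite{F}, and the factor $1/(j2^j)$ is the weight $1/(r\log r)$ familiar from parabolicity criteria, see \cite{G}. Lemma \ref{lem1} is a weak form of the $(p,p)$-Poincar\'e inequality of Haj\l asz and Koskela \cite{HK}. We prove it in full, combining their telescoping sum with the Fubini argument used for pseudo-Poincar\'e inequalities, see \cite{SC}. The comparison of means along a chain in Lemma \ref{lem2} is the standard one, also used in \cite[Lemma 3.1]{KN}.

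Two earlier results are close in spirit. Gibara, Kangasniemi and Shanmugalingam \cite{GKS} show that functions in the inhomogeneous space $N^{1,p}(X)$ tend to zero along $p$-a.e.\ curve going to infinity. The results of Bj\"orn, Bj\"orn and Shanmugalingam \cite{BBS} on $p$-harmonic functions imply that, for $p>1$, a proper doubling space with a $p$-Poincar\'e inequality has no two well-separated $p$-hyperbolic sequences, and so at most one $p$-hyperbolic end. This anticipates the removal of the chain property, although we have not seen Theorem \ref{main} stated without it.

Section \ref{sec2} contains the definitions and Section \ref{sec3} the whole proof. Section \ref{sec4} discusses the chain condition and is not used in the proof.

We write $a\lesssim b$ if $a\le Cb$, where $C$ depends only on $p$ and the constants in the hypotheses. Balls are open, $\tau B(x,r):=B(x,\tau r)$, and $u_B:=\dashint_Bu\,d\mu$ is the mean of $u$ over $B$.

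\section{Preliminaries}\label{sec2}

\subsection{Modulus and upper gradients}
Curves are parameterized by arc length. The \emph{$p$-modulus} of a curve family $\Gamma$ is the infimum of $\int_Xf^p\,d\mu$ over the Borel functions $f:X\to[0,\infty]$ that are \emph{admissible}, meaning that $\int_\gamma f\,ds\ge1$ for all $\gamma\in\Gamma$. A statement holds for \emph{$p$-a.e.}\ curve if the exceptions form a family of $p$-modulus zero. If $f\in L^p(X)$ is nonnegative and Borel, then
\begin{equation}\label{fuglede}
\int_\gamma f\,ds<\infty\qquad\text{for $p$-a.e. }\gamma,
\end{equation}
since $\varepsilon f$ is admissible for the remaining curves for every $\varepsilon>0$.

A Borel function $g:X\to[0,\infty]$ is an \emph{upper gradient} of $u$ if $|u(x)-u(y)|\le\int_\gamma g\,ds$ whenever $\gamma$ is a rectifiable curve from $x$ to $y$.

\subsection{Doubling and Poincar\'e inequalities}
The measure $\mu$ is Borel regular. It is \emph{doubling} if $0<\mu(2B)\le C_\mu\,\mu(B)<\infty$ for all balls $B$. It supports a \emph{$p$-Poincar\'e inequality} if there are $C>0$ and $\lambda\ge1$ such that
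\begin{equation}\label{PI}
\dashint_B|u-u_B|\,d\mu\le Cr\Big(\dashint_{\lambda B}g^p\,d\mu\Big)^{1/p}
\end{equation}
for each ball $B$ of radius $r$, each $u$ that is integrable on balls, and each upper gradient $g$ of $u$. If $B'\subset B$ is a ball whose radius is at least a fixed multiple of $r$, then $\mu(B)\lesssim\mu(B')$ by doubling, and so \eqref{PI} gives
\begin{equation}\label{means}
|u_{B'}-u_B|\lesssim r\Big(\dashint_{\lambda B}g^p\,d\mu\Big)^{1/p}.
\end{equation}

The only result of metric analysis that we quote is the Lebesgue differentiation theorem \cite[Section 3.4]{HKST}: if $\mu$ is doubling and $u$ is integrable on balls, then $u_{B(x,r)}\to u(x)$ as $r\to0$ for $\mu$-a.e.\ $x$.

\subsection{Chain condition}
The following is needed only for $p=1$. Here $\lambda$ is the constant in \eqref{PI}.

\begin{definition}\label{chain}
The space $X$ has the \emph{annular chain property} at $O$ if there are $c_1,c_2\ge1$, $\delta>0$ and $M<\infty$ with the following property. For all $r>0$ and $x,y\in B(O,r)\setminus B(O,r/2)$ there are balls $B_1,\dots,B_k$ of radius $r/(\lambda c_1)$, with $k\le M$, such that
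\begin{enumerate}
\item[1.] $B_1$ is centered at $x$ and $B_k$ at $y$;
\item[2.] $\lambda B_i\subset B(O,c_2r)\setminus B(O,r/c_2)$ for $1\le i\le k$;
\item[3.] $B_i\cap B_{i+1}$ contains a ball $D_i$ of radius $\delta r$ for $1\le i<k$.
\end{enumerate}
\end{definition}

\section{Proof of Theorem \ref{main}}\label{sec3}

Assume the hypotheses of Theorem \ref{main}, and fix $u\in\dot N^{1,p}(X)$ with an upper gradient $g\in L^p(X)$. The point $O$ is arbitrary if $p>1$, and is the point in Definition \ref{chain} if $p=1$. Recall that $A_j=B(O,2^j)\setminus B(O,2^{j-1})$ for $j\ge1$.

\begin{lemma}\label{lem1}
Let $p>1$ and $a_j:=u_{B(O,2^j)}$. Then $\|u-a_j\|_{L^p(A_j)}\lesssim2^j\|g\|_{L^p(X)}$.
\end{lemma}

\begin{proof}
For $i\in\mathbb Z$ put $G_i(x):=\big(\dashint_{B(x,\lambda2^i)}g^p\,d\mu\big)^{1/p}$. Since $\mu(B(y,s))\le C_\mu\,\mu(B(x,s))$ when $d(x,y)<s$, Fubini's theorem gives
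\[
\int_XG_i^p\,d\mu=\int_Xg(y)^p\int_{B(y,\lambda2^i)}\frac{d\mu(x)}{\mu(B(x,\lambda2^i))}\,d\mu(y)\le C_\mu\int_Xg^p\,d\mu .
\]
If $x\in A_j$, then $B(O,2^j)\subset B(x,2^{j+1})$. So, by Lebesgue's theorem and \eqref{means}, for a.e.\ $x\in A_j$,
\[
|u(x)-a_j|\le|u_{B(x,2^{j+1})}-a_j|+\sum_{i\le j+1}|u_{B(x,2^{i-1})}-u_{B(x,2^i)}|\lesssim\sum_{i\le j+1}2^iG_i(x).
\]
Take $L^p$-norms and sum the geometric series.
\end{proof}

\begin{lemma}\label{lem2}
Let $p=1$. Then there are $a_j\in\mathbb R$ such that $\sum_{j\ge1}2^{-j}\int_{A_j}|u-a_j|\,d\mu\lesssim\int_Xg\,d\mu$.
\end{lemma}

\begin{proof}
Put $r=2^j$, $s=r/(\lambda c_1)$ and $A_j^*=B(O,c_2r)\setminus B(O,r/c_2)$. Fix $y\in A_j$ and let $a_j:=u_{B(y,s)}$; if $A_j$ is empty, let $a_j:=0$. Join $x\in A_j$ to $y$ by a chain as in Definition \ref{chain}. By doubling, $\mu(B_1)\le\mu(B(O,c_2r))\lesssim\mu(\lambda B_i)$ for all $i$. Hence \eqref{PI} and \eqref{means} give
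\[
\int_{B(x,s)}|u-a_j|\,d\mu\le\int_{B_1}|u-u_{B_1}|\,d\mu+\mu(B_1)\sum_{i<k}\big(|u_{B_i}-u_{D_i}|+|u_{D_i}-u_{B_{i+1}}|\big)\lesssim r\int_{A_j^*}g\,d\mu .
\]
By doubling, a maximal $s$-separated subset of $A_j$ has boundedly many points, and the balls of radius $s$ around them cover $A_j$. Thus $2^{-j}\int_{A_j}|u-a_j|\,d\mu\lesssim\int_{A_j^*}g\,d\mu$. Now sum over $j$, noting that no point lies in more than $1+2\log_2c_2$ of the sets $A_j^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Define $\rho$ by \eqref{rho}. Then
\[
\int_X\rho^p\,d\mu=\sum_{j\ge1}\frac1{j^p\,2^{jp}}\int_{A_j}|u-a_j|^p\,d\mu<\infty ,
\]
by Lemma \ref{lem1} if $p>1$ and by Lemma \ref{lem2} if $p=1$. By Borel regularity, we can make $\rho$ a Borel function by raising it to $\infty$ on a null set. Call $\gamma\in\Gamma^\infty$ \emph{good} if $\int_\gamma(g+\rho)\,ds<\infty$. By \eqref{fuglede}, $p$-a.e.\ infinite curve is good. Along a good curve, $|u(\gamma(t))-u(\gamma(t'))|\le\int_t^\infty g(\gamma(\tau))\,d\tau$ for $t'>t$, so the finite limit $c_\gamma:=\lim_{t\to\infty}u(\gamma(t))$ exists. We show that it is the same for all good curves.

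Let $\gamma$ be good. The function $t\mapsto d(O,\gamma(t))$ is $1$-Lipschitz and unbounded, so for all large $j$ the curve spends time at least $2^{j-1}$ in $A_j$. For these $j$ put $m_j(\gamma):=\inf_{\gamma\cap A_j}|u-a_j|$. Then
\begin{equation}\label{sum}
\sum_j\frac{m_j(\gamma)}{j}\le2\int_\gamma\rho\,ds<\infty .
\end{equation}
The curve meets $A_j$ only at times $t\ge2^{j-1}-d(O,\gamma(0))$, and therefore $|c_\gamma-a_j|\le m_j(\gamma)+o(1)$ as $j\to\infty$. If $\gamma'$ is another good curve, it follows that
\[
|c_\gamma-c_{\gamma'}|\le\liminf_{j\to\infty}\big(m_j(\gamma)+m_j(\gamma')\big).
\]
The right-hand side is zero by \eqref{sum}, because $\sum1/j=\infty$.
\end{proof}

\section{On the chain condition}\label{sec4}

In the arXiv version of \cite[Section 2.5]{KN}, the chain condition is required for every $\lambda\ge1$, but the inclusion in item 2 of Definition \ref{chain} is written for $B_i$ instead of $\lambda B_i$. The inclusion of $\lambda B_i$ in an enlarged annulus is nevertheless used there, in the last inequality of the proof of \cite[Lemma 3.1]{KN}. For $p>1$ the difference does not affect Theorem \ref{main}, which assumes neither version.

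If $c_2$ can be chosen independently of the parameter $\lambda$, as in the sufficient conditions given in \cite[Section 2.5]{KN}, then the written condition implies Definition \ref{chain}. Indeed, apply it with the parameter $2c_2\lambda$, where $\lambda$ is the constant in \eqref{PI}. The balls $\lambda B_i$ then have radius at most $r/(2c_2)$, and so lie in $B(O,2c_2r)\setminus B(O,r/(2c_2))$.

If instead $c_2$ may depend on the parameter and only $B_i$ is required to lie in the annulus, then the conclusion fails for $p=1$.

\begin{example}
Let $X=\mathbb R$, with Lebesgue measure, $O=0$, and the metric
\[
d(x,y):=\max\big\{\,\big||x|-|y|\big|,\ |x-y|/8\,\big\}.
\]
This metric is bi-Lipschitz equivalent to the Euclidean one, and agrees with it on each of the two half-lines. So $X$ is doubling and supports a $1$-Poincar\'e inequality.

Given $\lambda\ge1$, $r>0$ and $r/2\le|x|,|y|<r$, put $s=r/(4\lambda)$. Walk along a half-line from $x$ to $2s\operatorname{sgn}x$, step to $2s\operatorname{sgn}y$, and walk on to $y$. Since $d(2s,-2s)=s/2$, this can be done with at most $16\lambda$ points and steps of $d$-length at most $s/2$. The balls $B_i$ of radius $s$ around these points lie in $B(0,2r)\setminus B(0,s)$, and $\frac12B_i\subset B_i\cap B_{i+1}$. Thus the written condition holds for every $\lambda$, with $c_1=4$, $c_2=4\lambda$, $\delta=1/(8\lambda)$ and $M=16\lambda$.

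However, $u(x)=\arctan x$ has the integrable upper gradient $8/(1+x^2)$, and its limits along the two half-lines are $\pm\pi/2$. Each half-line, as a family consisting of one curve, has $1$-modulus at least $1$.
\end{example}

In particular, the additional assumption in Theorem \ref{main} cannot be omitted for $p=1$.

\begin{thebibliography}{99}

\bibitem{AV} A. Agarwal and A. V. V\"ah\"akangas, \emph{Limits at infinity for Haj\l asz--Sobolev functions in metric spaces}, arXiv:2506.05037.

\bibitem{BBS} A. Bj\"orn, J. Bj\"orn and N. Shanmugalingam, \emph{Classification of metric measure spaces and their ends using $p$-harmonic functions}, arXiv:2106.13745.

\bibitem{EKN} S. Eriksson-Bique, P. Koskela and K. Nguyen, \emph{On limits at infinity of weighted Sobolev functions}, J. Funct. Anal. \textbf{283} (2022), no. 10, 109672.

\bibitem{F} B. Fuglede, \emph{Extremal length and functional completion}, Acta Math. \textbf{98} (1957), 171--219.

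\bibitem{GKS} R. Gibara, I. Kangasniemi and N. Shanmugalingam, \emph{On homogeneous Newton--Sobolev spaces of functions in metric measure spaces of uniformly locally controlled geometry}, arXiv:2407.18315.

\bibitem{G} A. Grigor'yan, \emph{Analytic and geometric background of recurrence and non-explosion of the Brownian motion on Riemannian manifolds}, Bull. Amer. Math. Soc. \textbf{36} (1999), 135--249.

\bibitem{HK} P. Haj\l asz and P. Koskela, \emph{Sobolev met Poincar\'e}, Mem. Amer. Math. Soc. \textbf{145} (2000), no. 688.

\bibitem{HKST} J. Heinonen, P. Koskela, N. Shanmugalingam and J. T. Tyson, \emph{Sobolev spaces on metric measure spaces}, New Math. Monogr. 27, Cambridge Univ. Press, 2015.

\bibitem{KKN} J. Kline, P. Koskela and K. Nguyen, \emph{Large-scale behaviour of Sobolev functions in Ahlfors regular metric measure spaces}, arXiv:2310.11718.

\bibitem{KN} P. Koskela and K. Nguyen, \emph{Existence and uniqueness of limits at infinity for homogeneous Sobolev functions}, J. Funct. Anal. \textbf{285} (2023), no. 11, 110154; arXiv:2203.01020.

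\bibitem{LN} P. Lahti and K. Nguyen, \emph{Existence and uniqueness of limits at infinity for bounded variation functions}, arXiv:2404.09489.

\bibitem{SC} L. Saloff-Coste, \emph{Aspects of Sobolev-type inequalities}, London Math. Soc. Lecture Note Ser. 289, Cambridge Univ. Press, 2002.

\end{thebibliography}

\end{document}
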